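\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Cl}{\mathcal{C}}

\begin{document}

\begin{center}
{\LARGE\textbf{Piecewise-regular approximation\\[1mm] by means of a retraction}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
An $m$-dimensional real algebraic variety is uniformly rational if it is covered by Zariski open sets
isomorphic to Zariski open subsets of $\R^m$. Bilski and Kucharz proved that, for $0\leq l\leq k$, the
piecewise-regular maps of class $\Cl^k$ are dense among the $\Cl^l$ maps from a compact subset of a real
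algebraic variety to a uniformly rational variety $W$. We give a short elementary proof. Composing finitely
many explicit self-maps of the ambient space of $W$, we obtain a piecewise-regular $\Cl^k$ map which fixes $W$
pointwise and sends a neighborhood of a given compact subset of $W$ into $W$. One application of the
Weierstrass approximation theorem then gives the result.
\end{abstract}

\section{Introduction}\label{intro}

Real algebraic varieties are understood here to be affine in the sense of \cite{BCR}. We always present them as
Zariski locally closed subsets of Euclidean spaces, and our arguments apply to every such presentation.
Topological terms not preceded by the word ``Zariski'' refer to the Euclidean topology.

There are usually too few regular maps between two real algebraic varieties to approximate all continuous ones.
For instance, every regular map $\mathbf{S}^1\times\mathbf{S}^1\to\mathbf{S}^2$ is null homotopic (see
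\cite{BCR}, Theorem 13.5.1). Kucharz \cite{Ku} introduced the larger class of piecewise-regular maps (see
Section~\ref{prm}) and showed that, on compact sets, they approximate all continuous maps into spheres and
Grassmannians. For spheres, Bilski \cite{Bi1} obtained approximating maps of class $\Cl^k$. In \cite{BK1}, the
two authors treated all uniformly rational targets (see Section~\ref{urv}) and approximated derivatives as
well, in the following sense.

\begin{definition}
Let $V\subset\R^n$ and $W\subset\R^p$ be real algebraic varieties, $L\subset V$ a compact set, and $l\geq0$ an
integer. A map $L\to W$ is of \emph{class} $\Cl^l$ if it extends to a $\Cl^l$ map $\R^n\to\R^p$. Equip
$\Cl^l(\R^n,\R^p)$ with the seminorm
\[
\|\phi\|=\sum_{i=1}^p\sum_{|\alpha|\leq l}\sup_L|\partial^\alpha\phi_i|,
\]
and $\Cl^l(L,\R^p)$ with the quotient topology given by the restriction map $\phi\mapsto\phi|_L$. The topology
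induced on the subset $\Cl^l(L,W)$ is the \emph{$\Cl^l$ topology}.
\end{definition}

The purpose of this note is to give a simpler proof of the main result of \cite{BK1} (Theorem 1.1 there,
restated as Theorem 2.8).

\begin{theorem}[Bilski, Kucharz]\label{main}
Let $L$ be a compact subset of a real algebraic variety $V$, and let $W$ be a uniformly rational real algebraic
variety. Then, for all integers $0\leq l\leq k$, the piecewise-regular maps $L\to W$ of class $\Cl^k$ form a
dense subset of $\Cl^l(L,W)$.
\end{theorem}

We know of two earlier proofs. The one in \cite{BK1} is an induction on the number of charts needed to cover
the image of the map. It glues partial approximations on the source, using a piecewise-regular cut-off function
adapted to an arbitrary compact set. That function is constructed with the help of Sard's theorem, an iterated
folding and a \L ojasiewicz-type estimate, and piecewise-regularity is checked by a criterion involving
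algebraic arcs (\cite{Ku}, Theorem 2.9). The second proof is to extend the map to a polyhedral neighborhood of
$L$ and apply Theorem 1.4 of \cite{BK2}. The latter theorem gives more, namely approximating maps that are
regular on the cells of a prescribed complex. It rests on approximation with interpolation along the faces of
the cells and on Banecki's work \cite{Ba1} on the relative Stone--Weierstrass theorem.

We use none of these tools, and no approximations are glued. We construct a single piecewise-regular $\Cl^k$
map $\rho:\R^p\to\R^p$ that plays the role of the projection of a tubular neighborhood of $W$. The
approximating maps are $\rho\circ P$, with $P$ polynomial. The map $\rho$ is a composite of local retractions,
each cut off so that it becomes the identity away from its chart. No compatibility between the charts is
needed: every factor fixes $W$ pointwise, so a point that one factor has moved into $W$ is left there by all
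later factors.

Several ingredients have precedents. Interpolation by a piecewise-regular cut-off function is used in
\cite{BK1}, and the local retractions appear in \cite{Ba1}, Lemma 2.1. In topology, the passage from local to
global neighborhood retractions is classical (see \cite{Ha} and \cite{Do}, Section IV.8). Extending local
objects and then composing them is also how Gromov builds sprays (\cite{Gr}, Section 3.5; for a real version
see \cite{Ba1}, Section 3). We have not found the retraction $\rho$, or this derivation of Theorem~\ref{main},
in the literature.

The introduction of \cite{BK1} also words the conclusion in terms of a prescribed extension of the map to
$\R^n$. Read literally, that wording asks for more than density, and for $1\leq l<k$ it can fail for reasons
unrelated to algebraic geometry (Example~\ref{example}). Our construction proves it in every case in which it
is true (Proposition~\ref{prescribed}).

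Section~\ref{prelim} contains the remaining definitions and three elementary lemmas. In Section~\ref{proof} we
construct $\rho$ and prove Theorem~\ref{main}. Section~\ref{ext}, on which that proof does not depend, deals
with prescribed extensions.

\section{Preliminaries}\label{prelim}

\subsection{Uniformly rational varieties}\label{urv}

\begin{definition}
An $m$-dimensional real algebraic variety $W$ is \emph{uniformly rational} if for every $a\in W$ there is a
biregular isomorphism $u:E\to D$, where $E$ is a Zariski open neighborhood of $a$ in $W$ and $D$ is Zariski
open in $\R^m$.
\end{definition}

This hypothesis enters only through the next lemma (cf.\ \cite{Ba1}, Lemma 2.1).

\begin{lemma}\label{local}
Let $W\subset\R^p$ be uniformly rational and let $a\in W$. There are a polynomial map $A:\R^p\to\R^p$ and a
polynomial $q:\R^p\to\R$ with $q(a)=3$ such that $r=A/q$ maps $\{q\neq0\}$ into $W$ and fixes every point of
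$W\cap\{q\neq0\}$.
\end{lemma}

\begin{proof}
Take $u:E\to D$ as in the definition and let $v$ be its inverse. Locally in the Zariski topology, $u$ is given
by quotients of polynomials. Hence there are a Zariski open neighborhood $U$ of $a$ in $\R^p$ with
$U\cap W\subset E$ and a regular map $\tilde u:U\to\R^m$ equal to $u$ on $U\cap W$. Replace $U$ by
$\tilde u^{-1}(D)$. Then $r=v\circ\tilde u:U\to W$ is regular and fixes $U\cap W$ pointwise. On a smaller
Zariski open neighborhood of $a$, of the form $\{q\neq0\}$, we can write $r=A/q$. Finally, multiply $A$ and $q$
by the constant $3/q(a)$.
\end{proof}

\subsection{Piecewise-regular maps}\label{prm}

The following notions come from \cite{Ku}.

\begin{definition}
Let $V,W$ be real algebraic varieties and let $X\subset V$. A map $X\to W$ is \emph{regular} if it extends to a
regular map $Z_0\to W$, where $Z_0\supset X$ is Zariski open in the Zariski closure of $X$ in $V$. A continuous
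map $X\to W$ is \emph{piecewise-regular} if $V$ has a finite partition into Zariski locally closed sets $S$
such that the map is regular on every connected component of every $X\cap S$.
\end{definition}

We shall recognize such maps from their formulas. Call a map $F:\R^n\to\R^p$ \emph{piecewise rational} if
$\R^n$ is the union of finitely many semialgebraic sets $X_i$, the \emph{pieces}, such that $F=A_i/q_i$ on
$X_i$, where $A_i$ is a polynomial map and $q_i$ is a polynomial without zeros on $X_i$. For semialgebraic
domains, part (b) below is essentially Proposition 2.1 of \cite{Bi2}.

\begin{lemma}\label{pieces}
Let $F:\R^n\to\R^p$ be piecewise rational.
\begin{itemize}
\item[(a)] If $G:\R^p\to\R^d$ is piecewise rational, then so is $G\circ F$.
\item[(b)] Let $V\subset\R^n$, $W\subset\R^p$ be real algebraic varieties and let $L\subset V$. If $F$ is
continuous and $F(L)\subset W$, then $F|_L:L\to W$ is piecewise-regular.
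\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $Y_j$ be the pieces of $G$. Substitute $A_i/q_i$ into the sign conditions defining $Y_j$ and into the
formula for $G|_{Y_j}$, and clear denominators by an even power of $q_i$. This shows that the sets
$X_i\cap F^{-1}(Y_j)$ are semialgebraic and serve as pieces for $G\circ F$.

(b) Choose polynomials $h_1,\ldots,h_t$ whose signs determine membership in each $X_i$. Partition $V$ into the
Zariski locally closed sets
\[
S_J=\{x\in V: h_j(x)=0\text{ for }j\in J,\ h_j(x)\neq0\text{ for }j\notin J\},\qquad J\subset\{1,\ldots,t\}.
\]
On a connected component $C$ of $L\cap S_J$ every $h_j$ has constant sign, so $C$ lies in some $X_i$. Let $Z$
be the Zariski closure of $C$ in $V$. The set
\[
Z_0=\{x\in Z: q_i(x)\neq0,\ A_i(x)/q_i(x)\in W\}
\]
is Zariski locally closed. It contains $C$, so it is Zariski dense, and therefore Zariski open, in $Z$. The
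regular map $A_i/q_i:Z_0\to W$ extends $F|_C$.
\end{proof}

\subsection{The $\Cl^l$ topology}\label{top}

Let $L\subset\R^n$ be compact and let $\|\cdot\|$ be the seminorm of Section~\ref{intro}. The only result we
quote in the proof of Theorem~\ref{main} is the Weierstrass approximation theorem with derivatives (see
\cite{Na}, Section 1.6): \emph{for every $\phi\in\Cl^l(\R^n,\R^p)$ there are polynomial maps
$P_j:\R^n\to\R^p$ with $\|P_j-\phi\|\to0$.} We combine it with a standard consequence of the chain rule.

\begin{lemma}\label{chain}
Let $\phi_j,\phi:\R^n\to\R^p$ and $\rho:\R^p\to\R^p$ be $\Cl^l$ maps. If $\|\phi_j-\phi\|\to0$, then
$\|\rho\circ\phi_j-\rho\circ\phi\|\to0$.
\end{lemma}

\begin{proof}
For $|\alpha|\leq l$, the chain rule expresses $\partial^\alpha(\rho\circ\phi)(x)$ as a continuous function,
depending only on $\rho$ and $\alpha$, of the jet $(\partial^\beta\phi(x))_{|\beta|\leq l}$. The jets of the
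$\phi_j$ converge uniformly on $L$ to the jet of $\phi$. In particular they stay in a compact set, on which
that function is uniformly continuous.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We first construct the retraction.

\begin{lemma}\label{retraction}
Let $W\subset\R^p$ be uniformly rational, $K\subset W$ a compact set, and $k\geq0$ an integer. There are a
piecewise rational $\Cl^k$ map $\rho:\R^p\to\R^p$ and an open neighborhood $N$ of $K$ in $\R^p$ such that
\[
\rho(y)=y\ \text{ for all }y\in W,\qquad\text{and}\qquad\rho(N)\subset W.
\]
\end{lemma}

\begin{proof}
Define $s:\R\to\R$ by $s=0$ on $(-\infty,1]$, $s=1$ on $[2,\infty)$, and
\[
s(t)=\lambda\int_1^t(\tau-1)^k(2-\tau)^k\,d\tau\qquad\text{for }1\leq t\leq2,
\]
with the constant $\lambda$ chosen so that $s(2)=1$. This function is of class $\Cl^k$, and it is a polynomial
on $[1,2]$.

Given $a\in K$, take $q$ and $r$ from Lemma~\ref{local} and define $\rho_a:\R^p\to\R^p$ by
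\[
\rho_a(y)=
\begin{cases}
y+s(q(y))\,\bigl(r(y)-y\bigr)&\text{if }q(y)>0,\\
y&\text{if }q(y)<1.
\end{cases}
\]
The two formulas are of class $\Cl^k$ on open sets covering $\R^p$, and they agree on the overlap. So $\rho_a$
is of class $\Cl^k$. It is piecewise rational, with pieces $\{q\leq1\}$, $\{1\leq q\leq2\}$ and $\{q\geq2\}$.
It fixes $W$ pointwise. On the open neighborhood $U_a=\{q>2\}$ of $a$ it equals $r$, whence
$\rho_a(U_a)\subset W$.

Cover $K$ by finitely many sets $U_{a_1},\ldots,U_{a_c}$ and put
\[
\sigma_0=\mathrm{id},\qquad\sigma_i=\rho_{a_i}\circ\cdots\circ\rho_{a_1},\qquad
\rho=\sigma_c,\qquad N=\bigcup_{i=1}^c\sigma_{i-1}^{-1}(U_{a_i}).
\]
Each $\sigma_i$ is of class $\Cl^k$, fixes $W$ pointwise, and is piecewise rational by Lemma~\ref{pieces}(a).
In particular, $N$ is open and contains $K$. If $y\in N$, then $\sigma_{i-1}(y)\in U_{a_i}$ for some $i$, so
$\sigma_i(y)\in W$. The remaining factors of $\rho$ fix this point, and thus $\rho(y)=\sigma_i(y)\in W$.
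\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $V\subset\R^n$ and $W\subset\R^p$. Let $f\in\Cl^l(L,W)$, and let $\phi:\R^n\to\R^p$ be a $\Cl^l$ extension
of $f$. Take $\rho$ and $N$ from Lemma~\ref{retraction} with $K=f(L)$, and choose polynomial maps $P_j$ with
$\|P_j-\phi\|\to0$.

Since $K$ is compact, $P_j(L)\subset N$ for large $j$. For such $j$, the map
\[
g_j=\rho\circ P_j|_L
\]
takes its values in $W$. It is of class $\Cl^k$, and it is piecewise-regular by Lemma~\ref{pieces}. As
$l\leq k$, Lemma~\ref{chain} gives $\|\rho\circ P_j-\rho\circ\phi\|\to0$. Restriction to $L$ is continuous, so
$g_j$ converges in the $\Cl^l$ topology to $\rho\circ\phi|_L=\rho\circ f=f$.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{local} needs only regular maps $u:E\to D$ and $v:D\to E$ with $v\circ u=\mathrm{id}_E$,
where $D$ is Zariski open in some Euclidean space. Varieties admitting such maps near every point are called
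\emph{uniformly retract rational} \cite{Ba1}. Our proof therefore applies without change to these targets,
which are the ones considered in \cite{BK2}. By \cite{Ba2}, they include all nonsingular rational varieties.
\end{remark}

\section{Approximation of a prescribed extension}\label{ext}

Let $V\subset\R^n$, $W\subset\R^p$, $L$, $l$ and $k$ be as in Theorem~\ref{main}. The definition in Section~1
of \cite{BK1} requires the following of \emph{every} $\Cl^l$ extension $\phi:\R^n\to\R^p$ of the map
$f:L\to W$ to be approximated.
\begin{itemize}
\item[$(*)$] For each $\varepsilon>0$ there is a $\Cl^k$ map $\psi:\R^n\to\R^p$ such that
$\|\psi-\phi\|<\varepsilon$, $\psi(L)\subset W$, and $\psi|_L:L\to W$ is piecewise-regular.
\end{itemize}
Claim 2.6 of \cite{BK1} identifies this requirement with approximability in the $\Cl^l$ topology, and the proof
given there deals with an extension that maps a neighborhood of $L$ into $W$. For arbitrary extensions the
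identification needs a small correction: class $\Cl^k$ should be required of $\psi|_L$, and only class $\Cl^l$
of $\psi$. Part (a) below is the statement so corrected. Part (b) shows that in the literal statement
piecewise-regularity is never an obstacle.

\begin{proposition}\label{prescribed}
Let $\phi:\R^n\to\R^p$ be a $\Cl^l$ map with $\phi(L)\subset W$.
\begin{itemize}
\item[(a)] For each $\varepsilon>0$ there is a $\Cl^l$ map $\psi:\R^n\to\R^p$ with $\|\psi-\phi\|<\varepsilon$
such that $\psi|_L$ is a piecewise-regular map $L\to W$ of class $\Cl^k$. If $\phi$ is of class $\Cl^k$, then
$\psi$ can be chosen of class $\Cl^k$.
\item[(b)] Condition $(*)$ holds if and only if it holds with the requirement of piecewise-regularity deleted.
\item[(c)] Condition $(*)$ holds if $l=k$, if $l=0$, or if $\phi$ maps a neighborhood of $L$ into $W$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) In the notation of the proof of Theorem~\ref{main}, put
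\[
\psi_j=\rho\circ P_j+(\phi-\rho\circ\phi).
\]
The term in parentheses vanishes on $L$, so $\psi_j|_L=g_j$. Moreover,
$\|\psi_j-\phi\|=\|\rho\circ P_j-\rho\circ\phi\|\to0$. The map $\psi_j$ is of class $\Cl^l$, and of class
$\Cl^k$ whenever $\phi$ is.

(b) One implication is trivial. For the other, take a $\Cl^k$ map $\tilde\phi$ with $\tilde\phi(L)\subset W$
and $\|\tilde\phi-\phi\|<\varepsilon/2$, and apply (a) to $\tilde\phi$ and $\varepsilon/2$.

(c) The case $l=k$ is contained in (a). In the other two cases $\|\phi-\rho\circ\phi\|=0$, so we may take
$\psi=\rho\circ P_j$ with $j$ large.
\end{proof}

\begin{example}\label{example}
Condition $(*)$ can fail whenever $1\leq l<k$. The function $\theta(t)=|t|^{l+1/2}$ is of class $\Cl^l$, but it
is not of class $\Cl^k$ near $0$. Put
\[
V=\R^2,\quad L=\{(t,\theta(t)):|t|\leq1\},\quad W=\R\times\{0\},\quad\phi(x,y)=(0,\,y-\theta(x)).
\]
Suppose that $\psi=(\psi_1,\psi_2)$ is a $\Cl^k$ map with $\psi(L)\subset W$ and $\|\psi-\phi\|<1$. Then
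$\psi_2$ vanishes on $L$ and $\partial_y\psi_2(0,0)\neq0$. By the implicit function theorem, $\theta$ is of
class $\Cl^k$ near $0$, a contradiction. Here $f=\phi|_L$ is constant, so the failure is caused by the choice
of extension alone.
\end{example}

\end{document}
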